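\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\renewcommand{\k}{\kappa}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[Convex crystals of every volume]{Convex locally minimizing crystals of every volume in a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almgren asked whether a crystal that minimizes surface energy plus a convex potential energy at fixed volume is convex. We prove a local version of this statement in every dimension and for every volume. If the surface tension is elliptic, every minimizer among convex sets is an $L^1$-local minimizer among all sets. For arbitrary tensions, crystalline ones included, and in any convex container, such a set is an equilibrium of the problem with no convexity constraint. For smooth data we also determine the exact range of pressures at which equilibria exist. It extends strictly below the Cheeger constant, and at each of these pressures there is exactly one equilibrium that is stable at fixed pressure. This equilibrium is convex and contains all the others.
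\end{abstract}

\maketitle

\section{Introduction}

Finding closed hypersurfaces of $\R^n$ whose mean curvature is a given function of the position is an old problem, see~\cite{TW83,Yau82}. It is also the equilibrium condition for a drop or a crystal in an external field. Given a norm $\Phi$ (the surface tension), a convex potential $g$ and an open convex container $\Om\subset\R^n$, one considers, for sets $F\subset\Om$ of finite perimeter,
\[
P(F)=\int_{\de^*F}\Phi(\nu_F)\,d\mathcal H^{n-1},\qquad \cE[F]=P(F)+\int_F g\,dx,
\]
and the problem
\begin{equation}\label{eq:J}
\cJ(V)=\inf\{\,\cE[F]: F\subset\Om,\ |F|=V\,\}.
\end{equation}
Are the minimizers convex? For $\Om=\R^n$ this question is attributed to Almgren, see~\cite{McC98}. For the Euclidean perimeter, $g=0$ and bounded $\Om$, it was raised by Stredulinsky and Ziemer~\cite{SZ97}.

A standard approach replaces the volume constraint by a pressure $\k$, which leads to the prescribed curvature functional
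\[
\cF_\k[F]=\cE[F]-\k|F|.
\]
This functional has nonempty minimizers only when $\k$ is at least the \emph{Cheeger constant}
\[
h=\inf\{\,\cE[F]/|F|: F\subset\Om,\ 0<|F|<\infty\,\}.
\]
Let $V_0$ be the volume of the largest minimizer of $\cF_h$. For $V\ge V_0$, problem~\eqref{eq:J} is solved by a minimizer of some $\cF_\k$, and that minimizer is convex. This goes back to Alter, Caselles and Chambolle~\cite{ACC05,CC06}; other proofs are given in~\cite{DPG22,BDG26}.

Below $V_0$ the planar case is well understood. For convex data we refer to~\cite{SZ97,McC98,DPG22}. Leonardi and Saracco~\cite{LS20} treated Jordan domains without necks, with the Euclidean perimeter and $g=0$. They showed that for $\k\ge h$ the largest minimizer of $\cF_\k$ is the union of all discs of radius $\k^{-1}$ contained in $\Om$. In~\cite{LS22} they continued this family to pressures $\k<h$, and they asked whether the method of~\cite{ACC05} can be made to work below the Cheeger constant in higher dimension.

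For $n\ge3$ and $V<V_0$ much less is known. Convexity holds for small volumes and smooth data, by Figalli and Maggi~\cite{FM11}, and in special containers~\cite{SZ97,Ros03}. In $\R^3$, Indrei and Karakhanyan~\cite{IK24} continue convexity from small volumes under additional hypotheses. For general data and intermediate volumes we know of no result that provides even one convex local minimizer.

In this paper we provide one for every volume. We minimize $\cE$ among convex sets and show that the convexity constraint is inactive. This holds at first order for all $\Phi$, $g$ and $\Om$ (Theorem~\ref{thm:eq}), and in a full $L^1$-neighbourhood of the class of convex sets when $\Phi$ is elliptic and $\Om=\R^n$ (Theorem~\ref{thm:main}). The reason is that adding to $g$ a large multiple of the signed distance from a convex set keeps the potential convex, while it pushes the threshold $V_0$ below the volume of that set. In Theorem~\ref{thm:pressure} we then obtain, for smooth potentials in $\R^n$, a counterpart of the union of discs in~\cite{LS20,LS22} which persists below the Cheeger constant.

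These results fall short of a full answer to Almgren's question. We do not exclude that, at an intermediate volume, a set far from all convex sets has lower energy.

Section~\ref{sec:results} contains the statements. Section~\ref{sec:prop} collects properties of unconstrained minimizers. Section~\ref{sec:step} constructs convex competitors of prescribed volume, and Section~\ref{sec:curv} bounds their curvatures. Local minimality is proved in Section~\ref{sec:local}, and the problem at fixed pressure is treated in Section~\ref{sec:pressure}.

\section{Statement of the main results}\label{sec:results}

Throughout, $n\ge2$, $\Phi$ is a norm, $\Om\subset\R^n$ is nonempty, open and convex, and $g\colon\R^n\to\R$ is convex and coercive, that is, $g(x)\to+\infty$ as $|x|\to\infty$. For bounded $\Om$ coercivity is no restriction, since one can add $\dist(\cdot\,,\Om)^2$ to $g$. Sets of finite perimeter are identified up to null sets. The signed distance $d_E$ from $\de E$ is negative inside $E$; it is a convex function when $E$ is convex.

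We call $\Phi$ \emph{elliptic} if it is smooth away from the origin and $D^2\Phi(\nu)$ is positive definite on $\nu^\perp$ for all $\nu\neq0$. In that case the mean curvature of a set $E$ of class $C^2$ is $H_E=\tr(D^2\Phi(\nu)S_E)$, where $\nu$ is the outer normal and $S_E=d\nu$.

For $0<V<|\Om|$ we set
\begin{equation}\label{eq:Jc}
\cJ_c(V)=\min\{\,\cE[K]: K\subset\Om\text{ convex},\ |K|=V\,\}.
\end{equation}
The minimum exists by Blaschke's selection theorem, since convex sets of volume $V$ and bounded energy stay in a fixed ball. The next definition requires no regularity of the data.

\begin{defin}\label{def:eq}
A bounded convex set $K\subset\Om$ of positive volume is an \emph{equilibrium at pressure $\k$} if there is $\Lambda\ge0$ such that
\begin{equation}\label{eq:eq}
\cF_\k[K]\le\cF_\k[F]+\Lambda\int_{F\Delta K}\dist(x,\de K)\,dx\qquad\text{for all }F\subset\Om.
\end{equation}
\end{defin}

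The last term is quadratic in the displacement of the boundary. For elliptic $\Phi$, condition~\eqref{eq:eq} gives $H_K+g=\k$ on $\de K\cap\Om$ in the classical sense, see Proposition~\ref{prop:reg}.

\begin{thm}\label{thm:eq}
For all $\Phi$, $g$, $\Om$ and all $V\in(0,|\Om|)$, every minimizer of~\eqref{eq:Jc} is an equilibrium at some pressure.
\end{thm}

Our main result says that these equilibria are local minimizers. A compact set is called \emph{$\rho$-convex} if its complement is a union of open balls of radius $\rho$.

\begin{thm}\label{thm:main}
Let $V\in(0,|\Om|)$.
\begin{itemize}
\item[(a)] Let $\Phi$ be elliptic and $\Om=\R^n$. There is $\delta>0$ with the following property. If $|E|=V$ and $|E\Delta C|\le\delta$ for some convex set $C$, then
\begin{equation}\label{eq:main}
\cE[E]\ge\cJ_c(V),\quad\text{with equality only if $E$ is convex.}
\end{equation}
In particular, every minimizer of~\eqref{eq:Jc} is an $L^1$-local minimizer of~\eqref{eq:J}. Its boundary is of class $C^2$, with positive principal curvatures.
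\item[(b)] Let $\Phi$ and $\Om$ be arbitrary, and let $g-\frac m2|x|^2$ be convex for some $m>0$. For each $R>0$ there is $\rho>0$ such that~\eqref{eq:main} holds for all $\rho$-convex sets $E\subset\overline\Om\cap B_R$ of volume $V$.
\end{itemize}
\end{thm}

Part~(a) requires neither smoothness nor strict convexity of $g$. The class in part~(b) includes the images of convex bodies under diffeomorphisms that are $C^2$-close to the identity, see~\cite[Theorem~4.19]{Fed59}. For global minimizers we obtain the following.

\begin{cor}\label{cor:open}
Let $\Phi$ be elliptic and $\Om=\R^n$. The set of volumes at which all minimizers of~\eqref{eq:J} are convex is open. It contains $(V_0-\e,+\infty)$ for some $\e>0$.
\end{cor}

For the last statement, let $\Phi$ be elliptic, $g$ smooth and $\Om=\R^n$. A nonempty bounded open set $E$ with smooth boundary is a \emph{subsolution} at pressure $\k$ if $H_E+g\le\k$ on $\de E$, and a \emph{solution} if equality holds. We do not assume that $E$ is convex or connected. A solution is \emph{stable} if the second variation of $\cF_\k$ is nonnegative for all variations, whether or not they preserve the volume. We put
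\[
\k_*=\inf_E\,\max_{\de E}\,(H_E+g),
\]
where $E$ ranges over all nonempty bounded open sets with smooth boundary. Clearly there are no solutions for $\k<\k_*$.

\begin{thm}\label{thm:pressure}
Let $\Phi$ be elliptic, $g$ smooth and $\Om=\R^n$. Then $\min g\le\k_*<h$, and the following statements hold.
\begin{itemize}
\item[(i)] For every $\k\ge\k_*$, the union $A_\k$ of all subsolutions is a convex solution.
\item[(ii)] $A_\k$ is the only stable solution. For $\k\ge h$ it is the largest minimizer of $\cF_\k$.
\item[(iii)] For $\k=\k_*$ there is no other solution. For $\k>\k_*$ there is a second convex solution.
\end{itemize}
\end{thm}

This answers Yau's existence question~\cite{Yau82} in the case of spheres, for smooth concave functions $u$ that tend to $-\infty$ at infinity. There is an embedded sphere with $H=u$ if and only if some closed embedded hypersurface satisfies $H\le u$. If some closed embedded hypersurface satisfies $H<u$, there are two convex spheres with $H=u$. The picture resembles that of semilinear equations with a convex nonlinearity~\cite{CR75}.

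\section{Properties of minimizers}\label{sec:prop}

The facts in this section are essentially known, see~\cite{ACC05,CC06,BDG26}. We derive them in the generality we need. Let $G\colon\R^n\to\R$ be convex and coercive, and consider
\begin{equation}\label{eq:G}
\min\Big\{\,P(F)+\int_FG\,dx: F\subset\Om\,\Big\}.
\end{equation}
Intersecting a set with a convex set does not increase $P$. Hence minimizers exist, and all of them lie in $\{G\le0\}$.

\begin{lem}\label{lem:comp}
Problem~\eqref{eq:G} has a largest minimizer $M(G)$, possibly empty. If $G_1\le G_2$, then $M(G_2)\subset M(G_1)$. If $G_1<G_2$, every minimizer for $G_2$ is contained in every minimizer for $G_1$.
\end{lem}

\begin{proof}
Let $G_1\le G_2$, let $\mathcal G_i$ be the corresponding functionals, and let $E_i$ minimize $\mathcal G_i$. By the submodularity of $P$,
\[
\mathcal G_1[E_1\cup E_2]+\mathcal G_2[E_1\cap E_2]\le\mathcal G_1[E_1]+\mathcal G_2[E_2]+\int_{E_2\setminus E_1}(G_1-G_2).
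\]
So $E_1\cup E_2$ minimizes $\mathcal G_1$, and the last integral vanishes. Taking $G_1=G_2$ shows that a minimizer of largest volume contains all the others. The remaining claims follow.
\end{proof}

We shall use a theorem of De Philippis and Goldman~\cite{DPG22}: \emph{in every dimension, if $\Phi$ is elliptic, $G$ is smooth, convex and coercive, and $\Om$ is the whole space, then every minimizer of~\eqref{eq:G} is convex.}

\begin{prop}\label{prop:convex}
Let $M_t=M(G-t)$, and let $h_G$ be the Cheeger constant for the potential $G$. Every $M_t$ is convex. The function $t\mapsto|M_t|$ is positive and continuous on $[h_G,+\infty)$, and it tends to $|\Om|$ as $t\to+\infty$.
\end{prop}

\begin{proof}
The sets $M_t$ increase with $t$. By semicontinuity $\bigcap_{s>t}M_s$ is a minimizer for $G-t$, so it equals $M_t$. By Lemma~\ref{lem:comp}, $M_t$ is the only minimizer whenever $s\mapsto|M_s|$ is continuous at $t$, hence for almost every $t$.

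For $t>h_G$ the minimum is negative, so $0<P(M_t)\le(t-\min G)|M_t|$. The isoperimetric inequality then bounds $|M_t|$ from below as $t\downarrow h_G$, and thus $|M_{h_G}|>0$. For any bounded convex $F\subset\Om$ we have
\[
(\min G-t)|M_t|\le P(F)+\int_FG-t|F|.
\]
Dividing by $t$ shows that $|M_t|\to|\Om|$.

Fix $a<h_G<b$, and set
\[
Q=\Om\times(a,b),\qquad Z^*=\{(x,t)\in Q: x\in M_t\}.
\]
The set $Z^*$ is bounded. It has finite perimeter, because its slices are nested and have bounded perimeter. Choose elliptic norms $\Phi_j$ on $\R^{n+1}$ with $\Phi_j(\nu,\tau)\ge\Phi(\nu)$ and $\Phi_j(\nu,\tau)\to\Phi(\nu)$ uniformly on the unit sphere. For $j\ge2$, let $G_j$ be the convolution of
\[
G(x)-t+j\dist((x,t),Q)
\]
with an even mollifier of radius $j^{-2}$. Then $G_j$ is smooth, convex and coercive. It is not smaller than the function displayed, and it converges to $G(x)-t$ uniformly on bounded subsets of $Q$.

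Let $Z_j\subset\R^{n+1}$ be a minimizer for the data $\Phi_j,G_j$. These sets are convex by~\cite{DPG22}, and they lie in $\{G_j\le0\}$. A subsequence therefore converges in $L^1$ to a convex set $Z\subset\overline Q$. We compare $Z_j$ with $Z^*$, and use slicing and Fatou's lemma, to get
\[
\int_a^b\Big(P(Z_t)+\int_{Z_t}(G-t)\Big)dt\le\int_a^b\Big(P(M_t)+\int_{M_t}(G-t)\Big)dt,
\]
where $Z_t$ is the slice of $Z$ at height $t$. Hence $Z_t=M_t$ for almost every $t\in(a,b)$. Since $M_t=\bigcap_{s>t}M_s$, every $M_t$ is convex.

By the Brunn--Minkowski inequality, the monotone function $|M_t|^{1/n}$ agrees almost everywhere on $(h_G,b)$ with a concave function. So it is continuous there. Right continuity at $h_G$ was shown above.
\end{proof}

\section{Convex competitors of prescribed volume}\label{sec:step}

The next lemma is a volume-constrained step of the scheme of Almgren, Taylor and Wang~\cite{ATW93}. Steps of this kind were used in~\cite{BCCN09} to construct volume-preserving flows of convex sets.

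\begin{lem}\label{lem:step}
Let $\psi\colon\R^n\to\R$ be continuous and bounded from below, and suppose that $E=\{\psi\le0\}\subset\overline\Om$ has volume $V<|\Om|$. Assume that $\psi\le-s<0$ on a ball $B\subset\Om$, and that $g+\Lambda\psi$ is convex for some
\begin{equation}\label{eq:Lambda}
\Lambda\ge\frac1s\Big(\frac{\cE[B]}{|B|}-\min g\Big).
\end{equation}
Then there is $\k\in\R$ such that the convex set $M=M(g+\Lambda\psi-\k)$ has volume $V$. Moreover, $\cE[M]<\cE[E]$ unless $M=E$.
\end{lem}

\begin{proof}
Let $G=g+\Lambda\psi$, and note that $\Lambda>0$. Testing with $B$ gives
\[
h_G\le\frac{\cE[B]}{|B|}-\Lambda s\le\min g.
\]
Therefore $M(G-h_G)\subset\{G\le h_G\}\subset E$, and this set has volume at most $V$. Proposition~\ref{prop:convex} now provides $\k\ge h_G$ with $|M|=V$.

Comparing $M$ with $E$, we find
\[
\cE[M]+\Lambda\int_{M\Delta E}|\psi|\le\cE[E].
\]
If the integral vanishes, then $M\subset E$, because $\psi>0$ outside $E$. As the volumes agree, $M=E$.
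\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Let $K$ minimize~\eqref{eq:Jc}. We apply Lemma~\ref{lem:step} with the convex function $\psi=d_K$ and a large $\Lambda$. The resulting set $M$ is a competitor in~\eqref{eq:Jc}, so $M=K$. Thus $K$ minimizes $\cF_\k[F]+\Lambda\int_Fd_K$ among all $F\subset\Om$. This is~\eqref{eq:eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The convex hull $\co E$ lies in $B_R$ and has volume at least $V$. So it contains a ball $B_r(x_0)$, with $r>0$ depending only on $n$, $R$ and $V$. Assume that $\rho\ge\max\{2R,4R^2/r\}$. Let $Z$ be the set of centres of the open balls of radius $\rho$ that miss $E$, and put
\[
\psi(x)=\sup_{z\in Z}\frac{\rho^2-|x-z|^2}{2\rho}=\sup_{z\in Z}\ell_z(x)-\frac{|x|^2}{2\rho},\qquad \ell_z(x)=\frac{\rho^2-|z|^2+2x\cdot z}{2\rho}.
\]
The function $\psi$ is bounded, $\{\psi\le0\}=E$, and $\psi+|x|^2/(2\rho)$ is convex.

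Each affine function $\ell_z$ is at most $R^2/(2\rho)\le r/8$ on $E$, and hence on $\co E$. Its gradient has length $|z|/\rho\ge(\rho-R)/\rho\ge1/2$. It follows that $\psi\le r/8-r/4=-r/8$ on $B=B_{r/2}(x_0)$.

We can therefore satisfy~\eqref{eq:Lambda} with a constant $\Lambda$ independent of $E$ and $\rho$. If also $\rho\ge\Lambda/m$, then $g+\Lambda\psi$ is convex, and Lemma~\ref{lem:step} gives~\eqref{eq:main}.
\end{proof}

\section{Curvature of convex equilibria}\label{sec:curv}

From now on $\Phi$ is elliptic. The next lemma is a quantitative constant rank theorem, in the line of~\cite{CF85,KL87}; the use of the weak Harnack inequality follows~\cite{SW21}. We give the proof because the constant must not depend on the second derivatives of the potential.

\begin{lem}\label{lem:rank}
Let $G$ be smooth and convex, with $|G|+|\nabla G|\le L$ on $B_R$. Let $K\subset B_R$ be a smooth convex body with $H_K+G=0$ on $\de K$. Then the principal curvatures of $\de K$ lie in $[C^{-1},C]$, where $C$ depends only on $n$, $\Phi$, $R$ and $L$.
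\end{lem}

\begin{proof}
The upper bound follows from $S_K\ge0$, $H_K\le L$ and ellipticity. Hence, near each of its points, $\de K$ is the graph of a convex function $w$ over a ball of fixed radius, with $|\nabla w|\le1$ and $D^2w\le C$. This function solves
\[
a^{ij}(\nabla w)\,w_{ij}+G(y,w)=0,
\]
where $a(p)$ is the Hessian of $p\mapsto\Phi(p,-1)$ in the coordinates of the chart. Let $\mu\ge0$ be the least eigenvalue of $D^2w$. We claim that
\begin{equation}\label{eq:super}
a^{ij}\mu_{ij}\le C(\mu+|\nabla\mu|)
\end{equation}
in the viscosity sense.

Let a smooth function $\zeta$ touch $\mu$ from below at $y_0$, and let $e$ be a unit eigenvector of $D^2w(y_0)$ for $\mu(y_0)$. The matrix $N=D^2w-\zeta I$ is nonnegative, and $N(y_0)e=0$. So, for any matrix $B$, the function
\[
y\mapsto N(y)\big[e+B(y-y_0),\,e+B(y-y_0)\big]
\]
has a minimum at $y_0$. At that point we get $w_{eek}=\zeta_k$ and
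\begin{equation}\label{eq:touch}
a^{ij}\zeta_{ij}\le a^{ij}w_{eeij}+4(Ba)_{ki}\,(w_{eki}-\zeta_ie_k)+2\tr(NBaB^T).
\end{equation}
Next we differentiate the equation twice in the direction $e$. The term containing $D^2G$ has a favourable sign, and $w_{ek}=\mu e_k$ at $y_0$. Writing $b^{ij}=e\cdot\nabla_pa^{ij}$, we find at $y_0$
\begin{equation}\label{eq:twice}
a^{ij}w_{eeij}\le-2\mu\,b^{ij}w_{eij}+C(\mu+|\nabla\zeta|).
\end{equation}
With the choice $B=\frac\mu2\,ba^{-1}$, the third derivatives in~\eqref{eq:touch} and~\eqref{eq:twice} cancel. Since $\mu\le C$, this proves~\eqref{eq:super}.

In each chart the least principal curvature $k$ is comparable with $\mu$. The weak Harnack inequality for viscosity supersolutions~\cite{Tru88} gives uniform constants $c,r>0$ and $\e\in(0,1]$ such that
\[
\inf_{\de K\cap B_r(x)}k\ \ge\ c\Big(\int_{\de K\cap B_r(x)}k^\e\Big)^{1/\e}\qquad\text{for all }x\in\de K.
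\]
The integral of $\det S_K$ is the area of the unit sphere, and $\det S_K\le Ck^\e$. So the right-hand side is uniformly positive for some $x$. A chain of boundedly many overlapping balls carries the lower bound to all of $\de K$.
\end{proof}

\begin{prop}\label{prop:reg}
Let $K$ be an equilibrium at pressure $\k$. Then $\de K\cap\Om$ is of class $C^{2,\beta}$ for all $\beta<1$, it is smooth if $g$ is, and it satisfies $H_K+g=\k$. If $\Om=\R^n$, all principal curvatures of $\de K$ are positive.
\end{prop}

\begin{proof}
Locally, $\de K\cap\Om$ is the graph of a Lipschitz function $w$. Under the variation $w+t\eta$, the last term in~\eqref{eq:eq} is $O(t^2)$. So $w$ is a weak solution of $H_K=\k-g$. The equation is uniformly elliptic because $\nabla w$ is bounded, and $g$ is locally Lipschitz. Regularity follows from the De Giorgi--Nash and Schauder theorems.

Let $\Om=\R^n$. After increasing $\Lambda$, the set $K$ is the unique minimizer of~\eqref{eq:G} for $G=g-\k+\Lambda d_K$. Let $G_j\ge G$ be mollifications of $G$ converging to it. The convex sets $K_j=M(G_j)$ lie in $\{G\le0\}$, and they converge to $K$ by uniqueness. By the first part they are smooth, and Lemma~\ref{lem:rank} applies with one constant $C$ for all large $j$. By Blaschke's rolling theorem, $K_j$ lies in the ball of radius $C$ tangent to it at any given boundary point. This property passes to the limit, so the principal curvatures of $\de K$ are at least $C^{-1}$.
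\end{proof}

\section{Local minimality}\label{sec:local}

In the rest of the paper $\Om=\R^n$. We use a penalization argument in the spirit of the selection principle of Cicalese and Leonardi~\cite{CL12}.

We need the following consequence of the regularity theory for elliptic integrands~\cite{Bom82,DS02}, see also~\cite{FM11}. Suppose that sets $E_k\subset B_R$ satisfy $P(E_k)\le P(F)+C|E_k\Delta F|$ for all $F\subset B_{R+1}$, and converge in $L^1$ to a set $K$ of class $C^2$. Then, for large $k$, the boundaries $\de E_k$ are uniformly of class $C^{1,\gamma}$ for some $\gamma>0$, and they converge to $\de K$ in $C^1$.

\begin{lem}\label{lem:near}
Let $K$ be an equilibrium, let $\psi$ be bounded and Lipschitz, and let $L>0$. Suppose that $E_k\to K$ in $L^1$ and that
\begin{equation}\label{eq:almost}
\cE[E_k]\le\cE[F]+L\big||F|-|E_k|\big|+L\Big|\int_F\psi-\int_{E_k}\psi\Big|
\end{equation}
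for all $F$ of finite volume. Then $\de E_k\to\de K$ in $C^2$, and $E_k$ is convex for large $k$.
\end{lem}

\begin{proof}
Choose $R$ such that $g>L(1+\|\psi\|_\infty)$ outside $B_R$. Testing with $F=E_k\cap B_R$ gives $E_k\subset B_R$. So the regularity statement above applies.

Along any compactly supported vector field, \eqref{eq:almost} bounds the absolute value of the first variation of $\cE$ by $L$ times the sum of the absolute values of the first variations of $|E_k|$ and of $\int_{E_k}\psi$. By the Hahn--Banach theorem there are $a_k,b_k\in[-L,L]$ such that
\[
H_{E_k}=a_k+b_k\psi-g
\]
in the weak sense. The right-hand sides are uniformly Lipschitz on $B_{R+1}$. Schauder estimates then improve the convergence to $C^2$. Since $\de K$ has positive principal curvatures, $E_k$ is convex for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The last sentence of the statement follows from Theorem~\ref{thm:eq} and Proposition~\ref{prop:reg}.

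Suppose that no $\delta$ works. Then there are nonconvex sets $F_k$ with $|F_k|=V$ and $\cE[F_k]\le\cJ_c(V)$, whose $L^1$-distance from the class of convex sets tends to zero. As $g$ is coercive, a subsequence converges in $L^1$ to a set $K$ of volume $V$. This set is convex, and it minimizes~\eqref{eq:Jc} by semicontinuity. Let $\k$ and $\Lambda>0$ be as in~\eqref{eq:eq}.

\emph{Step (i): a bounded penalization.} Take a ball $B$ containing $\overline K\cup\{g\le\k\}$, and set
\[
\psi=\min\Big\{d_K,\ \sup_Bd_K\Big\},\qquad \alpha(F)=\int_F\psi-\int_K\psi=\int_{F\Delta K}|\psi|.
\]
Intersecting $F$ with $B$ increases neither $\cF_\k$ nor $\alpha$. Hence~\eqref{eq:eq} gives
\begin{equation}\label{eq:alpha}
\cF_\k[K]\le\cF_\k[F]+\Lambda\alpha(F)\qquad\text{for all }F.
\end{equation}
Next, let $C\subset K+B_1$ be convex with $|C|\ge V/2$. Dilating $C$ to volume $V$ changes $\cF_\k$ by at most $L_0\big||C|-V\big|$, where $L_0$ does not depend on $C$. Since $K$ minimizes~\eqref{eq:Jc}, all such sets satisfy
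\begin{equation}\label{eq:dil}
\cF_\k[K]\le\cF_\k[C]+L_0\big||C|-V\big|.
\end{equation}

\emph{Step (ii): penalized minimizers are convex.} Let $\e_k=\alpha(F_k)$, so that $\e_k\to0$. Let $E_k$ be any minimizer of
\[
\mathcal I_k[F]=\cF_\k[F]+2\Lambda\big(\alpha(F)-\e_k\big)_++L_0\big||F|-V\big|.
\]
Minimizers exist by the direct method. From $\mathcal I_k[E_k]\le\mathcal I_k[K]=\cF_\k[K]$ and~\eqref{eq:alpha} we obtain
\[
2\Lambda\big(\alpha(E_k)-\e_k\big)\le\Lambda\alpha(E_k).
\]
Thus $\alpha(E_k)\le2\e_k$, and $E_k\to K$ in $L^1$. The sets $E_k$ satisfy~\eqref{eq:almost} with a fixed $L$. By Lemma~\ref{lem:near}, for large $k$ they are convex and~\eqref{eq:dil} applies to them.

\emph{Step (iii): conclusion.} For large $k$ we now have
\[
\min\mathcal I_k=\mathcal I_k[E_k]\ge\cF_\k[K]\ge\cF_\k[F_k]=\mathcal I_k[F_k].
\]
So $F_k$ itself minimizes $\mathcal I_k$. Step~(ii), applied with $E_k=F_k$, shows that $F_k$ is convex for large $k$. This is a contradiction.
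\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
If $V\ge V_0$, Proposition~\ref{prop:convex} gives $\k$ with $|M(g-\k)|=V$. Every minimizer of~\eqref{eq:J} then minimizes $\cF_\k$, and so it equals the convex set $M(g-\k)$. It remains to prove openness. Fix a volume $V$ at which all minimizers are convex, and let $E_k$ be minimizers with volumes $V_k\to V$.

We may assume $g\ge0$. Then $\cJ$ is nonnegative, and intersecting with balls shows that it is nondecreasing. Let $X(x)=\eta(x/R)\,x$, where $\eta$ is a smooth cutoff function equal to $1$ on $B_1$. Minimizers $E$ of volume close to $V$ have bounded energy, so $|E\setminus B_R|$ is uniformly small for large $R$. As $\Div X$ is bounded independently of $R$, we can fix $R$ so that $\int_E\Div X\ge V/2$ for all of them. For a short uniform time, the flow of $X$ raises their volume at a definite rate and changes their energy at a bounded rate. Thus $\cJ$ is Lipschitz near $V$.

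It follows that there is $L$ with $\cJ(V_k)\le\cJ(V')+L|V'-V_k|$ for all $V'\ge0$ and all large $k$. This is~\eqref{eq:almost} with $\psi=0$. Every subsequence of $(E_k)$ has a further subsequence converging in $L^1$ to a minimizer of volume $V$. That minimizer is convex, and it is an equilibrium by Theorem~\ref{thm:eq}. By Lemma~\ref{lem:near}, $E_k$ is convex for large $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pressure}}\label{sec:pressure}

In this section $g$ is smooth. Along a variation of a solution $E$ with normal speed $\varphi$, the derivative of $H+g$ is
\[
\mathcal L\varphi=-\Div_{\de E}\big(D^2\Phi(\nu)\nabla\varphi\big)-\tr\big(D^2\Phi(\nu)S_E^2\big)\varphi+(\de_\nu g)\varphi.
\]
The second variation of $\cF_\k$ is $\int_{\de E}\varphi\,\mathcal L\varphi$. If $\de E$ is connected, $\lambda_1(E)$ denotes the first eigenvalue of $\mathcal L$, and $\varphi_1>0$ a first eigenfunction.

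The function $\varphi$ in the next lemma is the two-point function of~\cite{DPG22,BDG26}, where the corresponding differential inequality is proved. We need the exact remainder.

\begin{lem}\label{lem:two}
Let $E$ be a solution at pressure $\k$. Let $K$ be a smooth convex body with positive principal curvatures and support function $\sigma_K$. For $x\in\de E$, put
\[
y=\nabla\sigma_K(\nu(x))\in\de K,\qquad \varphi(x)=(y-x)\cdot\nu(x)=\sigma_K(\nu(x))-x\cdot\nu(x).
\]
Then
\begin{equation}\label{eq:two}
\mathcal L\varphi(x)=H_K(y)+g(y)-\k-\mathcal R(x),\qquad\text{with }\mathcal R\ge0.
\end{equation}
If $\mathcal R\equiv0$, every component of $\de E$ is a translate of $\de K$.
\end{lem}

\begin{proof}
The tangent spaces at $x$ and $y$ agree. Write $S=S_E(x)$, $T=S_K(y)$ and $A=D^2\Phi(\nu)$, so that $dy=T^{-1}S$. For small $t$, the immersion $x+t(y-x)$ has normal $\nu(x)$ and shape operator $S\big((1-t)I+tT^{-1}S\big)^{-1}$. Differentiating at $t=0$ gives
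\[
\mathcal L\varphi=\tr\big(A(S-ST^{-1}S)\big)+\nabla g(x)\cdot(y-x).
\]
This is~\eqref{eq:two} with
\[
\mathcal R=\tr\big(A(S-T)T^{-1}(S-T)\big)+\big(g(y)-g(x)-\nabla g(x)\cdot(y-x)\big).
\]
Both terms are nonnegative. If $\mathcal R\equiv0$, then $S=T$, so $y-x$ is locally constant.
\end{proof}

\begin{lem}\label{lem:perron}
Any two subsolutions at pressure $\k$ are contained in a common convex solution at pressure $\k$.
\end{lem}

\begin{proof}
Let $E$ be one of the two subsolutions. Put $\xi=\eta\,\nabla\Phi(\nabla d_E)$, where $0\le\eta\le1$ is a smooth cutoff function that is supported near $\de E$ and equals $1$ in a neighbourhood of $\de E$. Then $\xi\cdot\nu\le\Phi(\nu)$ for every vector $\nu$, with equality on $\de E$ for the outer normal. Moreover $\Div\xi=H_E$ on $\de E$. So there is $\Lambda$, which we take to be the same for both subsolutions, such that
\[
\Div\xi+g-\k+\Lambda d_E\le0\quad\text{in }E.
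\]
Submodularity and the divergence theorem give, for every $F$,
\[
P(F\cup E)\le P(F)+P(E)-P(E\cap F)\le P(F)+\int_{E\setminus F}\Div\xi.
\]
If $C\supset E$ is bounded and convex, then $d_C\le d_E$. Hence replacing $F$ by $F\cup E$ does not increase the energy~\eqref{eq:G} for $G=g-\k+\Lambda d_C$. It follows that $E\subset M(g-\k+\Lambda d_C)$.

Let $C_0$ be the convex hull of the two subsolutions, and let $C_{j+1}=M(g-\k+\Lambda d_{C_j})$. The set $C_1$ is convex and contains both subsolutions, so $C_0\subset C_1$. By Lemma~\ref{lem:comp} the whole sequence increases. It is bounded, because
\[
C_{j+1}\subset\{g-\k+\Lambda d_{C_j}\le0\}\subset C_j\cup\{g\le\k\}.
\]
Its limit $C$ minimizes~\eqref{eq:G} for $G=g-\k+\Lambda d_C$. So $C$ is an equilibrium, and it is a solution by Proposition~\ref{prop:reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Every bounded smooth set has a boundary point with $H>0$. Hence $\k_*\ge\min g$.

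\emph{Step (i): the maximal solution.} A convex solution has $H\ge0$, so it lies in $\{g\le\k\}$. By Lemma~\ref{lem:rank} and Schauder estimates, the convex solutions with pressure in a compact interval form a compact family in the smooth topology, with uniformly positive curvatures. By Lemma~\ref{lem:perron} there is a convex solution for every $\k>\k_*$, and by compactness also for $\k=\k_*$. Take one of largest volume. By Lemma~\ref{lem:perron} it contains every subsolution, so it is $A_\k$.

\emph{Step (ii): stability.} If $\lambda_1(A_\k)<0$, moving $\de A_\k$ outward by a small multiple of $\varphi_1$ gives a larger subsolution. This is impossible, so $A_\k$ is stable.

Conversely, let $E$ be a stable solution, and apply Lemma~\ref{lem:two} with $K=A_\k$. Since $E\subset A_\k$, we have $\varphi\ge0$, and
\[
0\le\int_{\de E}\varphi\,\mathcal L\varphi=-\int_{\de E}\varphi\,\mathcal R\le0.
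\]
So $\varphi$ is a null vector of a nonnegative quadratic form, and $\mathcal L\varphi=0$. Then $\mathcal R\equiv0$, and each component of $\de E$ is a translate of $\de A_\k$ contained in $\overline{A_\k}$. Hence $E=A_\k$. For $\k\ge h$, the set $M(g-\k)$ is a stable solution by Propositions~\ref{prop:convex} and~\ref{prop:reg}. So it equals $A_\k$.

\emph{Step (iii): the critical pressure.} Let $E$ be a solution at pressure $\k_*$. Let $\Sigma$ be a component of $\de E$, and let $U$ be the bounded domain it encloses. We have $H_E=\k_*-g\ge0$ on $\Sigma$, because $\Sigma\subset\overline{A_{\k_*}}$. Looking at a point of $\Sigma$ farthest from the origin, we see that the outer normals of $E$ and $U$ agree. So $U$ is a solution.

If $\lambda_1(U)\neq0$, moving $\Sigma$ by a small multiple of $\varphi_1$ of the appropriate sign makes $H+g<\k_*$ everywhere. This contradicts the definition of $\k_*$. Thus $\lambda_1(U)=0$, and $U=A_{\k_*}$ by Step~(ii). We conclude that $E=A_{\k_*}$ and $\lambda_1(A_{\k_*})=0$.

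We now show that $A_{\k_*}$ does not minimize $\cF_{\k_*}$. Write its first eigenfunction as $\varphi_1=\chi\circ\nu$, where $\chi>0$ is a function on the unit sphere. For small $t>0$, let $K_t$ be the convex body with support function $\sigma_{A_{\k_*}}-t\chi$. Apply Lemma~\ref{lem:two} with $E=A_{\k_*}$ and $K=K_t$, so that $\varphi=-t\varphi_1$. It gives $H_{K_t}+g-\k_*=\mathcal R\ge0$. Moreover $\mathcal R\not\equiv0$, since $K_t$ is not a translate of $A_{\k_*}$. Therefore
\[
\frac{d}{dt}\cF_{\k_*}[K_t]=-\int_{\de K_t}(H_{K_t}+g-\k_*)\,\chi(\nu)<0
\]
for small $t>0$, as required. Since $M(g-h)$ is a solution that minimizes $\cF_h$, it follows that $\k_*<h$.

\emph{Step (iv): the second solution.} Let $\k>\k_*$. Lemma~\ref{lem:two}, with $E=A_\k$ and $K=A_{\k_*}\subset A_\k$, gives a function $\varphi\le0$ with $\mathcal L\varphi\le\k_*-\k<0$. Integrating against $\varphi_1$ shows that $\lambda_1(A_\k)>0$.

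The support functions of the convex solutions at pressure $t$ are the zeros of
\[
\mathcal N_t(u)=t-\tr\big(D^2\Phi(\nu)(\nabla^2u+uI)^{-1}\big)-g(\nabla u+u\nu)
\]
among functions $u$ on the unit sphere with $\nabla^2u+uI>0$. This operator is elliptic. By Step~(i), for large $C$ all its zeros with $t\in[\k_*-1,\k]$ lie in the open set
\[
\mathcal O=\{\,u:\ \|u\|_{C^{4,\beta}}<C,\ \ \nabla^2u+uI>C^{-1}I\,\}.
\]
We use Li's degree for second order nonlinear elliptic operators~\cite{Li89}. It is additive and homotopy invariant, and it equals $\pm1$ near a zero with invertible linearization. As $\mathcal N_{\k_*-1}$ has no zeros, $\mathcal N_\k$ has degree $0$ in $\mathcal O$. Its linearization at $\sigma_{A_\k}$ is $-\mathcal L$, transported to the sphere by the Gauss map. This is invertible because $\lambda_1(A_\k)>0$. Hence $\mathcal N_\k$ has another zero in $\mathcal O$.
\end{proof}

\end{document}
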